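\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mM}{\mathcal{M}}
\renewcommand{\a}{\alpha}
\renewcommand{\k}{\kappa}

\begin{document}
\title[Line solitary waves and kinks for extended KP-II]
{Transverse linear stability of all line solitary waves and kinks for the extended KP-II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{extended KP-II, table-top solitary waves, kinks, transverse linear stability}
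\subjclass[2020]{Primary 35B35; Secondary 35Q53, 76B55}

\begin{abstract}
The extended KP-II equation with a defocusing cubic term is a non-integrable
model for long internal waves. Its line solitary waves range from small KdV
solitons to arbitrarily wide table-top waves, and the family ends at a kink.
We prove that every one of these waves is linearly stable in exponentially
weighted spaces, for perturbations of all transverse wave numbers. The local
phase shift obeys a damped wave equation for solitary waves and a heat equation
for the kink. The proof rests on a Darboux transformation and on monotonicity
formulas for Jost solutions on a half line. It uses neither a Lax pair nor a
small parameter.
\end{abstract}
\maketitle

\section{Introduction}
We study the extended KP-II (or Gardner--KP) equation
\begin{equation}\label{eq:eKP}
\pd_x(\pd_tu+\pd_x^3u+6u\pd_xu-6u^2\pd_xu)+\pd_y^2u=0\,,\qquad (x,y)\in\R^2\,.
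\end{equation}
It governs long waves on the interface of a two-layer fluid near the critical
depth ratio, where the quadratic and cubic terms are of equal importance
(\cite{HM,KY,TO}). For $0<c<1$, it has the line solitary waves
$u=\varphi_c(x-ct)$ with
\begin{equation*}
\varphi_c(x)=\frac{c}{1+\sqrt{1-c}\,\cosh\sqrt c\,x}\,,\qquad
\varphi_c''=c\varphi_c-3\varphi_c^2+2\varphi_c^3\,.
\end{equation*}
For small $c$, these are close to KdV solitons. As $c\uparrow1$, they develop a
plateau of height $1$ and of unbounded width. The front of the plateau tends to
the kink $\varphi_1(x)=(1+e^x)^{-1}$, which travels with speed $c=1$.

Without the cubic term, \eqref{eq:eKP} is the integrable KP-II equation of
\cite{KP}, whose line solitons are stable (\cite{APS,Miz15,MT}). Linear
stability at arbitrary amplitude has been proved by Darboux transformations for
KP-II and for the $2$D Toda lattice (\cite{Miz15,Miz25}; see \cite{Miz26} for
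resonant solitons). For non-integrable models, the known theorems concern small
waves and are perturbations of the KP-II result. This is so for the
Benney--Luke equation \cite{MS}, the Camassa--Holm--KP equation \cite{GLP},
gravity water waves \cite{RS} and FPU lattices \cite{Yam}.

Stability away from the KP-II limit is a real question. Asymptotic expansions
for long transverse waves show that some generalized KP-II equations have
unstable line solitary waves \cite{KTN}, and the same happens for interfacial
waves of large amplitude \cite{Kat}. Such expansions give no information on
transverse wave numbers of order one. To our knowledge, the transverse
stability of $\varphi_c$ has remained open. We settle the linear problem for
the whole family.

In the moving frame, the linearization of \eqref{eq:eKP} at $\varphi_c$ is
\begin{equation}\label{eq:lin}
\pd_tv=\mL v\,,\qquad
\mL=\pd_x(-\pd_x^2+c-6\varphi_c+6\varphi_c^2)-\pd_x^{-1}\pd_y^2\,.
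\end{equation}
For $a>0$, let $L^2_a=L^2(\R;e^{2ax}dx)$ and $X=L^2(\R_y;L^2_a)$, and let
$H^n_a$ be the corresponding Sobolev spaces in $x$. The operator
$\pd_x^{-1}=-\int_x^\infty$ is bounded on $L^2_a$. The Fourier transform in $y$
decomposes $\mL$ into the operators
\begin{equation*}
\mL(k)=\pd_x(-\pd_x^2+c-6\varphi_c+6\varphi_c^2)+k^2\pd_x^{-1}\,,\qquad k\in\R\,,
\end{equation*}
on $L^2_a$ with domain $H^3_a$.

\begin{theorem}\label{thm:main}
Let $0<c\le1$ and $0<a<\sqrt c$.
\begin{itemize}
\item[\rm(i)] The spectrum of $\mL(k)$ in $\{\Re\lambda\ge0\}$ is empty for
$k\ne0$ and is $\{0\}$ for $k=0$.
\item[\rm(ii)] There is $k_*>0$ such that for $|k|\le k_*$, the spectrum of
$\mL(k)$ near $0$ is as follows. If $c<1$, it consists of two eigenvalues
$\lambda(k)$ and $\lambda(-k)=\overline{\lambda(k)}$, where $\lambda$ is
analytic and
\[\lambda(k)=i\lambda_1k-\lambda_2k^2+O(k^3)\,,\qquad\lambda_1,\lambda_2>0\,.\]
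If $c=1$, it consists of one simple eigenvalue $\lambda(k)=-2k^2+O(k^4)$.
\item[\rm(iii)] Let $\Pi(k)$ be the Riesz projection of these eigenvalues. For
$k_0\in(0,k_*]$, let $P(k_0)$ be the projection on $X$ whose symbol is $\Pi(k)$
for $|k|\le k_0$ and $0$ otherwise. There are $C,\beta>0$ such that
\[\|e^{t\mL}(1-P(k_0))v_0\|_X\le Ce^{-\beta t}\|v_0\|_X
\qquad\text{for all $t\ge0$ and $v_0\in X$.}\]
\end{itemize}
\end{theorem}

\begin{remark}
Shifting $u$ and rescaling, we see that the theorem covers solitary waves on
any constant background. Thus it applies to the dark solitary waves and the
kinks of the defocusing modified equation
$\pd_x(\pd_tu+\pd_x^3u-6u^2\pd_xu)+\pd_y^2u=0$. This equation differs from the
integrable mKP-II equation, which has an extra term
$\pd_xu\,\pd_x^{-1}\pd_yu$ and whose kinks were studied in \cite{MT}.
\end{remark}

\begin{remark}
The constants depend on $c$, $a$ and $k_0$. We do not treat nonlinear
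stability, nor the focusing sign of the cubic term.
\end{remark}

The weighted framework is due to Pego and Weinstein \cite{PW94}, and our
theorems are formulated as in \cite{Miz15,Miz25,MS}. The main point is to
exclude eigenvalues on the imaginary axis. For the kink, it suffices to apply
the virial identity of Martel and Merle \cite{Martel,MM}, with the weight
$-\varphi_c'/\varphi_c$, to the integrated equation. For a solitary wave, this
weight changes sign. We use the evenness of $\varphi_c$ to turn the eigenvalue
problem into a quadratic boundary condition for a Jost solution on $x\ge0$.

We then apply a Darboux transformation. In \cite{Miz15,Miz25}, such a
transformation removes the soliton. Here it removes only the translation mode
and leaves an error term from the transverse dispersion, but this term has a
favorable sign. We obtain two monotonicity formulas, and they are incompatible
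with the boundary condition.

The modes in Theorem~\ref{thm:main}(ii) determine the behavior for large time.
Let
\[\mathcal H_t(y)=(4\pi\lambda_2t)^{-1/2}e^{-y^2/4\lambda_2t}\,,\qquad
\mathcal W_t=(2\lambda_1)^{-1}\mathbf 1_{[-\lambda_1t,\lambda_1t]}\,,\]
with $\lambda_2=2$ if $c=1$.

\begin{theorem}\label{thm:profile}
Let $0<c\le1$, $0<a<\sqrt c$ and $v_0\in X\cap L^1(\R_y;L^2_a)$. As
$t\to\infty$,
\begin{align*}
&\|e^{t\mL}v_0-(\mathcal H_t*\mathcal W_t*f)(y)\varphi_c'(x)\|_X=O(t^{-1/4})
&&\text{if $c<1$,}\\
&\|e^{t\mL}v_0-(\mathcal H_t*f)(y)\varphi_1'(x)\|_X=O(t^{-5/4})
&&\text{if $c=1$.}
\end{align*}
Here $f(y)=-\int\varphi_cv_0\,dx\big/\int\varphi_c\pd_c\varphi_c\,dx$ if $c<1$,
and $f(y)=-2\int(1-\varphi_1)v_0\,dx$ if $c=1$.
\end{theorem}

The paper is arranged as follows. Section~\ref{sec:Jost} introduces the Jost
solution and the boundary condition. Section~\ref{sec:Darboux} contains the
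Darboux transformation and the monotonicity formulas. We exclude neutral modes
in Section~\ref{sec:neutral} and compute $\lambda(k)$ in
Section~\ref{sec:res}. The theorems are proved in Section~\ref{sec:proof}. Some
inequalities for the wave profile are collected in the appendix.

\section{Jost solutions and eigenvalues}\label{sec:Jost}
We take $\sqrt c\,x/2$, $cy/4$ and $c^{3/2}t/8$ as new variables and keep the
same letters. Then $0<a<2$ and, with $K=k^2$,
\begin{equation*}
\mL(k)=\pd L+K\pd^{-1}\,,\qquad L=-\pd^2+4-6\mu'\,,\qquad\mu=-Q'/Q\,.
\end{equation*}
The function $Q$ is a multiple of the rescaled profile, so that $LQ'=0$. For
$c<1$,
\begin{gather*}
\sigma=(1-c)^{-1/2}>1\,,\qquad E=\cosh2x+\sigma\,,\qquad
Q=\frac{1+\sigma}E\,,\qquad q=\frac\sigma E\,,\\
\k=\frac{2\sigma}{1+\sigma}\in(1,2)\,,\qquad
\omega=\mu'(0)=\frac4{1+\sigma}<2\,.
\end{gather*}
For $c=1$, we have $Q=q=(1+e^{2x})^{-1}$ and $\mu=1+\tanh x$. In both cases,
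\begin{equation}\label{eq:mu}
\mu'>0\,,\qquad\mu'+\mu^2=4-4q\,,\qquad q'=-\mu q\,,\qquad
\mu''+2\mu\mu'=4\mu q\,.
\end{equation}

Suppose that $\mL(k)v=\lambda v$. Then $w=\pd^{-2}v\in H^5_a$ satisfies
\begin{equation}\label{eq:ode}
\lambda z=Lv+Kw\,,\qquad z=w'\,,\quad v=w''\,.
\end{equation}
The characteristic equation at $x=\pm\infty$ is $s^4-4s^2+\lambda s-K=0$. For
$s\ne0$ it reads $\lambda=p(s):=4s-s^3+K/s$, and
\begin{equation}\label{eq:p}
\Re p(i\xi-a)=-\beta_0-3a\xi^2-\frac{aK}{a^2+\xi^2}\,,\qquad\beta_0=a(4-a^2)\,.
\end{equation}
Thus no root lies on the line $\Re s=-a$ if $\Re\lambda>-\beta_0$ and $K\ge0$.
The roots for $\lambda=K=0$ are $-2,0,0,2$. By continuity, exactly one root
$-\nu$ lies to the left of that line. If $\Re\lambda\ge0$, we may let $a$ vary
in $(0,2)$, and we find that $\Re\nu\ge2$ and that the other roots satisfy
$\Re s\ge0$. By \eqref{eq:p} with $a=2$, we then have $\Re\nu>2$ unless
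$(\lambda,K)=(0,0)$.

Since $\mu'$ decays exponentially, the following standard facts apply
(\cite{Coppel}, \cite[Section~1]{PW92}). Equation \eqref{eq:ode} has a unique
\emph{Jost solution} with $e^{\nu x}w^{(j)}\to(-\nu)^j$ as $x\to\infty$. For
$(\lambda,K)$ near $(0,0)$, the functions $e^xw^{(j)}$ depend analytically on
$(\lambda,K)$ in $L^\infty(0,\infty)$. For any nonzero solution, the
exponential rate of $(w,\dots,w''')$ at either end is the real part of a root.
The rate at $+\infty$ is $-\Re\nu$ only for multiples of the Jost solution. In
particular, every eigenfunction of $\mL(k)$ with $\Re\lambda>-\beta_0$ comes
from a multiple of the Jost solution.

Let $c<1$. Whenever the Jost solution satisfies $z(0)\ne0$, we multiply it by a
constant so that $z(0)=1$, and we put
\begin{equation*}
F(\lambda,K)=\lambda-2Kw(0)-2v(0)v'(0)\,,\qquad\a=-\Re v(0)\,.
\end{equation*}

\begin{lemma}\label{lem:F}
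Let $c<1$, $K\ge0$, $\Re\lambda>-\beta_0$ and $z(0)=1$.
\begin{itemize}
\item[\rm(i)] If $\lambda$ is an eigenvalue of $\mL(k)$, then $F(\lambda,K)=0$.
\item[\rm(ii)] If $\Re\lambda=0$, then $\Im F(\lambda,K)=4\a\Im v'(0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\mu'$ is even, \eqref{eq:ode} shows that
\[\lambda z(x)z(-x)-K\{w(x)z(-x)+z(x)w(-x)\}-v'(x)v(-x)-v(x)v'(-x)\]
does not depend on $x$. Its value at $x=0$ is $F$. If $w\in H^5_a$, it is
integrable on $\R$, and (i) follows.

Let $\lambda=i\tau$. We multiply \eqref{eq:ode} by $\bar v$, integrate over
$(0,\infty)$ and take the imaginary part. This gives
$\Im(v'\bar v)(0)=-\tau/2+K\Im w(0)$. Hence
$\Im F=-2\Im\{v'(v+\bar v)\}(0)$, which is (ii).
\end{proof}

\section{A Darboux transformation and monotonicity formulas}\label{sec:Darboux}
Let $\mM=\pd+\mu$ and $\mB=-\pd^2+\mu\pd+4q-3\mu'$. By \eqref{eq:mu},
\begin{equation*}
\Lambda_0:=L\pd=\mB\mM\,,\qquad
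\Lambda_1:=\mM\mB=-\pd^3+(4-3\mu')\pd-\tfrac32\mu''-6\mu q\,.
\end{equation*}
For a solution of \eqref{eq:ode}, let $g=\mM z$ and $r=\mM w$. Then
\begin{equation}\label{eq:g}
\lambda z=\mB g+Kw\,,\qquad\lambda g=\Lambda_1g+Kr\,.
\end{equation}
We will use the following virial identity for both $\Lambda_0$ and $\Lambda_1$.

\begin{lemma}\label{lem:virial}
Let $\Lambda=-\pd^3+A\pd+B$ have real coefficients, and let $\Lambda h=0$ with
$h>0$. Put $\ell=h'/h$ and $\Gamma=\pd^2+\ell\pd+2\ell'+\ell^2-A$. If $\psi$ is
real, $u=h\phi$ and $\Phi=|\phi|^2$, then
\begin{equation}\label{eq:virial}
\begin{split}
2\psi\Re(\bar u\Lambda u)=&-\left[h^2\left\{\psi(\Phi''-3|\phi'|^2)
-(\psi'-\ell\psi)\Phi'\right\}\right]'\\
&-h^2\left(\Phi'\,\Gamma\psi+3\psi'|\phi'|^2\right)\,.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
We have $h^{-1}\Lambda h=-\pd^3-3\ell\pd^2+(A-3\ell'-3\ell^2)\pd$. Hence
$2\Re(\bar u\Lambda u)=h\Lambda(h\Phi)+3(h^2|\phi'|^2)'$. Differentiation shows
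that
\[\psi h\Lambda(h\Phi)=\left[-\psi h^2\Phi''+h^2(\psi'-\ell\psi)\Phi'\right]'
-h^2\Phi'\,\Gamma\psi\,.\]
These two identities give \eqref{eq:virial}.
\end{proof}

For the pair $(\Lambda_0,Q)$, the operator $\Gamma$ is
\[\Gamma_0=\pd^2-\mu\pd+3\mu'-4q\,,\]
and $\Gamma_0\mu=0$ by \eqref{eq:mu}. In the rest of this section we assume
$c<1$, and we let
\begin{equation*}
b=\frac{1+\sigma}{1+\sigma e^{-2x}}\,,\qquad
h=\frac Qb=\frac{1+\sigma e^{-2x}}E\,.
\end{equation*}
We denote by $\Gamma_1$ the operator $\Gamma$ of the pair $(\Lambda_1,h)$. This
is legitimate by the next claim.

\begin{claim}\label{cl:h}
We have $\mB h=-2\omega Q$, $\Lambda_1h=0$ and $\Gamma_1b=0$. Moreover,
$b'=\k e^{-2x}b^2$, $h(0)=b(0)=1$ and $h'(0)=-\k$.
\end{claim}
\begin{proof}
By \eqref{eq:mu}, $E\mB E^{-1}=-\pd^2+3\mu\pd+12q-8$. This operator maps
$1+\sigma e^{-2x}$ to $-8$. So $\mB h=-2\omega Q$, and $\Lambda_1h=0$ because
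$\mM Q=0$. Let $\theta=b'/b=2\sigma/(e^{2x}+\sigma)$. Then $h'/h=-\mu-\theta$
and $\theta'=\theta^2-2\theta$. It follows that
$b^{-1}\Gamma_1b=(2+\mu)\theta-4q$, which vanishes since
$2+\mu=2(e^{2x}+\sigma)/E$. The remaining assertions are immediate.
\end{proof}

From now on in this section, $w$ is the Jost solution for
\begin{equation}\label{eq:neutral}
\Re\lambda=0\,,\qquad K\ge0\,,\qquad(\lambda,K)\ne(0,0)\,.
\end{equation}
Integrals without limits are taken over $(0,\infty)$. Since $\Re\nu>2$, weights
of size $O(e^{2x})$ produce no boundary terms at $+\infty$. Let
\begin{gather*}
\zeta=z/Q\,,\qquad R=|\zeta|^2\,,\qquad\phi=g/h\,,\qquad H=3|g|^2+K|w|^2\,,\\
m(x)=\int_x^\infty Q\,,\qquad M=m(0)\,,\qquad\delta=-w-m\zeta\,.
\end{gather*}
Note that $g=Q\zeta'$ and $\delta'=-m\zeta'$.

\begin{lemma}\label{lem:z}
We have $R'<0$ on $[0,\infty)$. In particular, $z(0)\ne0$. With the
normalization $z(0)=1$, we have $\a>0$, $|w|\le m$ and
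\begin{gather}
2\omega\a=\int\mu'H\,,\label{eq:alpha}\\
\int e^{2x}H\le2\a+6\k S\,,\qquad S:=\int bQ^2|R'|\,.\label{eq:S}
\end{gather}
\end{lemma}
\begin{proof}
Let $x_0\ge0$ and $\psi(x_0)=0$. We multiply $\lambda z=\Lambda_0z+Kw$ by
$2\psi\bar z$, integrate and take the real part. By \eqref{eq:virial} and
$2\Re(\bar zw)=(|w|^2)'$,
\begin{equation}\label{eq:zvir}
\int_{x_0}^\infty\psi'H=-(\psi'Q^2R')(x_0)-\int_{x_0}^\infty Q^2R'\,\Gamma_0\psi\,.
\end{equation}
If $x_0=0$, take $\psi=\mu$. If $x_0>0$, take
$\psi=\mu\int_{x_0}^x(Q\mu^2)^{-1}$. In both cases $\Gamma_0\psi=0$ and
$\psi'>0$. Since $\nu\ne2$, the function $g$ does not vanish for large $x$.
Hence $R'(x_0)<0$.

With $z(0)=1$, we have $|z|\le Q$ and $R'(0)=-2\a$. This gives $|w|\le m$,
$\a>0$ and \eqref{eq:alpha}. Finally, \eqref{eq:S} follows from
\eqref{eq:zvir} with $x_0=0$ and $\psi=(e^{2x}-1)/2$, and from \eqref{eq:A3}.
\end{proof}

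The term $Kr$ in \eqref{eq:g} is dissipative in the following sense.

\begin{lemma}\label{lem:r}
Let $x_0\ge0$, and let $\psi=O(e^{2x})$ be nonnegative and nondecreasing on
$[x_0,\infty)$. Then $\int_{x_0}^\infty\psi\Re(r\bar g)\le0$.
\end{lemma}
\begin{proof}
Since $r=(Q-\mu m)\zeta-\mu\delta$,
\[2\Re(r\bar g)=Q(Q-\mu m)R'+\frac{\mu Q}m(|\delta|^2)'\,.\]
We have $Q=\int_x^\infty\mu Q\ge\mu m$. So the first term is nonpositive by
Lemma~\ref{lem:z}, and $(Q/m)'=Q(Q-\mu m)/m^2\ge0$. Thus $\psi\mu Q/m$ is
nonnegative and nondecreasing, and we conclude by integrating the second term
by parts.
\end{proof}

\begin{lemma}\label{lem:g}
Let $z(0)=1$ and $I=\frac32\int e^{-2x}Q^2|\phi'|^2$. Then $|\phi|$ is
nonincreasing on $[0,\infty)$, and
\begin{gather}
-\Re(g'\bar g)(0)\ge\k|g(0)|^2+I\,,\label{eq:g1}\\
-\Re(g'\bar g)(0)\ge\frac32\int|g'|^2-\int|g|^2\,,\label{eq:g2}\\
\Re\left\{(\lambda-2Kw+2\omega g)\bar g\right\}(0)+\frac12|\phi'(0)|^2+\k I+KS
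=K\int Q\Re(w\bar\phi')\,.\label{eq:flux}
\end{gather}
\end{lemma}
\begin{proof}
Let $x_0\ge0$ and $\psi=b\int_{x_0}^x(hb^2)^{-1}$. Then $\Gamma_1\psi=0$,
$\psi(x_0)=0$ and $\psi'>0$. By \eqref{eq:g}, \eqref{eq:virial} and
Lemma~\ref{lem:r},
\[-\left\{h^2\psi'(|\phi|^2)'\right\}(x_0)\ge3\int_{x_0}^\infty\psi'h^2|\phi'|^2\,.\]
Hence $|\phi|$ is nonincreasing. Now let $x_0=0$, so that $\psi'(0)=1$. Since
$(hb^2)^{-1}\ge b^{-1}\ge e^{-2x}$ and $b^{-1}=1-\k(1-e^{-2x})/2$,
\[\psi'\ge\tfrac12b'(1-e^{-2x})+be^{-2x}=e^{-2x}b^2\,.\]
Together with $\phi'(0)=g'(0)+\k g(0)$, this proves \eqref{eq:g1}.

Next, we multiply the second equation of \eqref{eq:g} by $x\bar g$ and
integrate by parts:
\[-\Re(g'\bar g)(0)=\int\left\{\tfrac32|g'|^2
+\left(2-\tfrac32\mu'+6x\mu q\right)|g|^2\right\}-K\int x\Re(r\bar g)\,.\]
Now \eqref{eq:g2} follows from Lemma~\ref{lem:r} and $\mu'\le2$.

Finally, we use \eqref{eq:virial} with $\psi=b$. By Claim~\ref{cl:h},
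\[\Re\left\{(\phi''-2\k\phi')\bar\phi\right\}(0)-\tfrac12|\phi'(0)|^2-\k I
+K\int Q\Re(r\bar\phi)=0\,.\]
At $x=0$, we have $\lambda-Kw=\mB(h\phi)=-2\omega g-\phi''+2\k\phi'$. Moreover,
$Qr=2Qz-(Qw)'$ and $2Q\Re(z\bar\phi)=bQ^2R'$, so that
\[\int Q\Re(r\bar\phi)=-S+\Re(w\bar g)(0)+\int Q\Re(w\bar\phi')\,.\]
Substituting these two relations, we obtain \eqref{eq:flux}.
\end{proof}

\section{Absence of neutral modes}\label{sec:neutral}
We start with solitary waves.

\begin{proposition}\label{prop:neutral}
If $c<1$ and \eqref{eq:neutral} holds, then $F(\lambda,K)\ne0$. Consequently,
$\lambda$ is not an eigenvalue of $\mL(k)$.
\end{proposition}

Suppose on the contrary that $F(\lambda,K)=0$. Since $\a>0$,
Lemma~\ref{lem:F}(ii) shows that $\rho:=v'(0)$ is real. We have $g(0)=v(0)$ and
$g'(0)=\eta:=\rho+\omega$. The equation $F=0$ and \eqref{eq:g1} now yield
\begin{gather}
\lambda-2Kw(0)+2\omega g(0)=2\eta g(0)\,,\qquad K\Re w(0)=\rho\a\,,\label{eq:bc}\\
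\eta\a\ge\k|g(0)|^2+I\,,\qquad|g(0)|\ge\a>0\,.\label{eq:eta}
\end{gather}
In particular, $\eta>0$. Let
\[G=\int e^{2x}|g|^2\,,\qquad J=K\int e^{2x}|w|^2\,,\qquad
U=\int e^{-2x}(m/Q)^2\,.\]
Since $\delta(0)=\int(m/Q)g$,
\begin{equation}\label{eq:delta}
|w(0)+M|^2=|\delta(0)|^2\le UG\,.
\end{equation}
The contradiction will come from the following bound.

\begin{claim}\label{cl:GJ}
We have $K>0$ and $\displaystyle3G+\frac{2\a}{\k+2\a}J\le2\a$.
\end{claim}
\begin{proof}
By \eqref{eq:flux}, \eqref{eq:bc} and the Schwarz inequality,
\[2\eta|g(0)|^2+\k I+KS\le\left(\tfrac23KJI\right)^{1/2}\,.\]
The left side is positive, so $K>0$. By \eqref{eq:eta},
$2\eta|g(0)|^2\ge2\eta\a^2\ge2\a I$. Hence
\[KS\le\left(\tfrac23KJI\right)^{1/2}-(\k+2\a)I\le\frac{KJ}{6(\k+2\a)}\,.\]
We insert this in \eqref{eq:S}, which reads $3G+J\le2\a+6\k S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:neutral}]
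\emph{Case 1: $\rho<0$.} Here $\eta<\omega$, and \eqref{eq:eta} implies
$\a<\omega/\k=2/\sigma$. By Claim~\ref{cl:GJ}, $G<4/(3\sigma)$. By
\eqref{eq:A4}, $U\le7\sigma/24$. Thus \eqref{eq:delta} gives
\begin{equation}\label{eq:case1}
|w(0)+M|^2<\frac7{18}\,.
\end{equation}
On the other hand, Lemma~\ref{lem:g} shows that $|g|\le|g(0)|h$. By
\eqref{eq:A2}, \eqref{eq:eta} and $\k>1$,
\[\frac32\int\mu'|g|^2\le|g(0)|^2\le\eta\a\,.\]
Two integrations by parts give
\begin{equation}\label{eq:mum}
\frac12\int\mu'm^2=-\int Q'm=M-\int Q^2\,.
\end{equation}
Using \eqref{eq:bc}, \eqref{eq:alpha} and $|w|\le m$, we obtain
\[-K\Re w(0)=(\omega-\eta)\a\le\frac K2\int\mu'|w|^2
\le K\left(M-\int Q^2\right)\,.\]
So $\Re w(0)+M\ge\int Q^2\ge2/3$ by \eqref{eq:A1}. This contradicts
\eqref{eq:case1}, since $4/9>7/18$.

\emph{Case 2: $\rho\ge0$.} Here $\Re w(0)\ge0$ by \eqref{eq:bc}. Since $m/Q$ is
nonincreasing, $U\le M^2/2$. Therefore \eqref{eq:delta} and Claim~\ref{cl:GJ}
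imply
\begin{equation}\label{eq:case2}
2\le G\le\tfrac23\a\,,\qquad\a\ge3\,,\qquad J\le\tfrac43(2\a-3G)\,.
\end{equation}
Let $N=\int QR$. We have $\Re(w\bar\zeta)'=QR+Q^{-1}\Re(w\bar g)$ and
$Q^{-1}\le e^{2x}$. Integrating over $(0,\infty)$, we find
\[\rho\a=K\Re w(0)\le(KJG)^{1/2}-KN\le\frac{JG}{4N}\,.\]
Since $\mu\le2$,
\[1=-\int(QR)'=\int\left\{\mu QR-2\Re(\bar\zeta g)\right\}
\le2N+2(NG)^{1/2}\le2N+2NG+\tfrac12\,.\]
Thus $1/(4N)\le1+G\le3G/2$, and \eqref{eq:case2} gives
\begin{equation}\label{eq:upper}
\rho\a\le\tfrac32JG^2\le2(2\a-3G)G^2\le\frac{64}{243}\a^3\,.
\end{equation}

To bound $\rho$ from below, note that
\[\a^4\le|g(0)|^4\le4\int|g|^2\int|g'|^2\,,\qquad\int|g|^2\le G\le\tfrac23\a\,.\]
By \eqref{eq:g2}, $\eta\ge9\a^2/16-2/3$. Since $\omega<2$ and $\a\ge3$,
\[\rho\ge\frac9{16}\a^2-\frac83\ge\left(\frac9{16}-\frac8{27}\right)\a^2
=\frac{115}{432}\a^2\,.\]
This contradicts \eqref{eq:upper}, because
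$115\cdot243=27945>27648=64\cdot432$.
\end{proof}

For the kink, one virial identity on the whole line is enough.

\begin{lemma}\label{lem:kink}
Let $c=1$. If $\lambda$ is an eigenvalue of $\mL(k)$ with $\Re\lambda\ge0$,
then $\lambda=k=0$.
\end{lemma}
\begin{proof}
By Section~\ref{sec:Jost}, the derivatives $w^{(j)}$ are $O(e^{-2x})$ as
$x\to\infty$. Since $w\in H^5_a$ and the roots other than $-\nu$ satisfy
$\Re s\ge0$, they are $O(e^{|x|/2})$ as $x\to-\infty$. We have $\mu=O(e^{2x})$
as $x\to-\infty$. So we may integrate \eqref{eq:virial} for $(\Lambda_0,Q)$
over $\R$ with $\psi=\mu$, and we get
\[2\Re\lambda\int_\R\mu|z|^2+\int_\R\mu'\left(3|\mM z|^2+K|w|^2\right)=0\,.\]
Both $\mu$ and $\mu'$ are positive. Hence $K=0$ and $z$ is a multiple of $Q$,
which forces $\lambda=0$.
\end{proof}

\section{Resonant modes}\label{sec:res}
We now locate the zeros of $F$ near the origin.

\begin{lemma}\label{lem:res}
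Let $c<1$. For small $k\ne0$, the function $F(\cdot,k^2)$ has exactly two zeros
near $0$. They are $\lambda(\pm k)$, where $\lambda$ is analytic,
$\lambda(-k)=\overline{\lambda(k)}$, and
$\lambda(k)=i\lambda_1k-\lambda_2k^2+O(k^3)$ with $\lambda_1,\lambda_2>0$.
\end{lemma}
\begin{proof}
At $(\lambda,K)=(0,0)$, we have $w=-m$ and $z=Q$. Thus $F$ is analytic near
$(0,0)$, and its Taylor coefficients are real. By \eqref{eq:g}, the function
$\pd_\lambda g|_{\lambda=K=0}$ is a decaying solution of $\mB f=Q$. The
exponents of $\mB$ at $+\infty$ are $0$ and $2$, so such a solution is unique.
By Claim~\ref{cl:h}, it is $-h/(2\omega)$.

Let $\lambda=i\tau$, $K\ge0$ and $\epsilon=(\tau^2+K)^{1/2}$. Then
\begin{gather*}
g=-\frac{i\tau}{2\omega}h+O(\epsilon^2)\,,\qquad w=-m+O(\epsilon)\,,\\
v(0)=-\frac{i\tau}{2\omega}+O(\epsilon^2)\,,\qquad
v'(0)=-\omega+\frac{i\k\tau}{2\omega}+O(\epsilon^2)\,.
\end{gather*}
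By \eqref{eq:alpha}, $\omega\a=A_1\tau^2+A_2K+O(\epsilon^3)$, where
\[A_1=\frac3{8\omega^2}\int\mu'h^2>0\,,\qquad A_2=\frac12\int\mu'm^2>0\,.\]
Put $d_1=2\int Q^2$ and $d_2=2A_1+\k/(2\omega^2)$. Using \eqref{eq:mum} and
Lemma~\ref{lem:F}(ii), we obtain
\begin{align*}
\Re F&=-2K\Re w(0)+2\a\Re v'(0)+2\Im v(0)\Im v'(0)
=d_1K-d_2\tau^2+O(\epsilon^3)\,,\\
\Im F&=2\k\omega^{-2}\tau(A_1\tau^2+A_2K)+O(\epsilon^4)\,.
\end{align*}
This determines the first Taylor coefficients of $F$:
\[F=d_1K+d_2\lambda^2+2\k\omega^{-2}\lambda(A_2K-A_1\lambda^2)
+O(|\lambda|^4+|K|^2)\,.\]
By Rouch\'e's theorem, $F(\cdot,K)$ has two zeros near $0$ for small $K$.
Substitute $K=-s^2$ and $\lambda=s\vartheta$, and divide by $s^2$. The implicit
function theorem gives a real analytic solution
$\vartheta=\lambda_1+\lambda_2s+O(s^2)$ with
\[\lambda_1=\sqrt{d_1/d_2}\,,\qquad
\lambda_2=\frac{\k(A_2+A_1\lambda_1^2)}{\omega^2d_2}\,.\]
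Taking $s=\pm ik$ completes the proof.
\end{proof}

\begin{remark}
In the original variables, the eigenvalue is $c^{3/2}\lambda(4k/c)/8$. In the
limit $\sigma=1$, the formulas above give $\lambda_1^2=16/3$ and
$\lambda_2=2/3$, in agreement with the explicit KP-II resonances of
\cite{Miz15}.
\end{remark}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:profile}}\label{sec:proof}
We first dispose of large $k$ and large $\lambda$.

\begin{lemma}\label{lem:resolvent}
Each $\mL(k)$ generates a $C_0$-semigroup on $L^2_a$, and there is $k_1>0$ such
that $\|e^{t\mL(k)}\|\le e^{-t}$ for $|k|\ge k_1$. For $|k|\le k_1$, the
spectrum in $\{\Re\lambda\ge-\beta_0/2\}$ consists of isolated eigenvalues of
finite multiplicity. They lie in a disc independent of $k$, and the resolvent
is uniformly bounded on the part of this half plane outside the disc.
\end{lemma}
\begin{proof}
Write $\mL(k)=\mL_0-\pd V$ with $V=6\mu'$. After conjugation by $e^{ax}$, the
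operator $\mL_0$ is the Fourier multiplier $p(i\xi-a)$. The perturbation
$\pd V$ has relative bound $0$, and
\[-\Re(\pd(Vv),v)_{L^2_a}=\int_\R e^{2ax}\left(aV-\tfrac12V'\right)|v|^2\,.\]
By \eqref{eq:p},
$\Re(\mL(k)v,v)_{L^2_a}\le(C-2\sqrt3\,a|k|)\|v\|_{L^2_a}^2$. The first sentence
now follows from the Lumer--Phillips theorem.

For $\Re\lambda\ge-\beta_0/2$, we have
$|\lambda-p(i\xi-a)|\ge\beta_0/2+3a\xi^2$. Hence
$T(\lambda)=(\lambda-\mL_0)^{-1}\pd V$ is compact and analytic in $\lambda$,
and $\|T(\lambda)\|\to0$ as $|\lambda|\to\infty$, uniformly for $|k|\le k_1$.
Since $\lambda-\mL(k)=(\lambda-\mL_0)(1+T(\lambda))$, the rest follows from the
analytic Fredholm theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c=1$, part (i) follows from Lemmas~\ref{lem:kink} and \ref{lem:resolvent}.
Let $c<1$. The operator $\mL(k)-\mL(0)=k^2\pd^{-1}$ is bounded. By
Proposition~\ref{prop:neutral} and Lemma~\ref{lem:resolvent}, the total
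multiplicity of the eigenvalues in $\{\Re\lambda>0\}$ is constant for $k>0$. It
is zero for large $k$, and hence for all $k\ne0$. It is also zero for $k=0$,
since such an eigenvalue would persist for small $k$. Together with
Proposition~\ref{prop:neutral}, this proves (i).

To prove (ii), we return to the original variables. By Section~\ref{sec:Jost},
$\ker\mL(0)$ is spanned by $\varphi_c'$. Let $c<1$. Then
$\mL(0)\pd_c\varphi_c=-\varphi_c'$, and the functional
$v\mapsto\int_\R\varphi_cv$ annihilates the range of $\mL(0)$. Since
$\int_\R\varphi_c^2=2\operatorname{artanh}\sqrt c-2\sqrt c$, we have
$\int_\R\varphi_c\pd_c\varphi_c>0$. Thus the eigenvalue $0$ has algebraic
multiplicity two, and
\begin{equation}\label{eq:N}
\mL(0)\Pi(0)v=-\frac{\int_\R\varphi_cv}{\int_\R\varphi_c\pd_c\varphi_c}\,\varphi_c'\,.
\end{equation}
For small $k$, the projection $\Pi(k)$ is analytic in $k^2$ and has rank two.
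By Lemmas~\ref{lem:F}(i) and \ref{lem:res}, the corresponding eigenvalues
belong to $\{\lambda(k),\lambda(-k)\}$. Both values occur because $\mL(k)$ is
real.

Let $c=1$. The functional $v\mapsto\int_\R(1-\varphi_1)v$ is bounded on
$L^2_a$, annihilates the range of $\mL(0)$, and equals $-1/2$ at $\varphi_1'$.
So $0$ is a simple eigenvalue, and
\begin{equation}\label{eq:Pi}
\Pi(0)v=-2\left(\int_\R(1-\varphi_1)v\right)\varphi_1'\,.
\end{equation}
The perturbed eigenvalue is analytic in $k^2$, and its derivative with respect
to $k^2$ at $0$ is $-2\int_\R(1-\varphi_1)\varphi_1=-2$. This proves (ii).

For (iii), we use the Gearhart--Pr\"uss theorem \cite{Pruss}: a $C_0$-semigroup
on a Hilbert space decays exponentially if the resolvent of its generator
exists and is bounded on $\{\Re\lambda\ge0\}$. By (i) and
Lemma~\ref{lem:resolvent}, it applies to $\mL(k)$ for $k_0\le|k|\le k_1$, and
to the restriction of $\mL(k)$ to $\ker\Pi(k)$ for $|k|\le k_0$. For fixed $t$,
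the operators $e^{t\mL(k)}$ and $\Pi(k)$ are norm continuous in $k$. By
compactness, the decay is uniform on each of these two sets. The range
$|k|\ge k_1$ is covered by Lemma~\ref{lem:resolvent}, and Plancherel's theorem
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Fix a small $k_0$. By Theorem~\ref{thm:main}(iii), we only need to compare
$e^{t\mL(k)}\Pi(k)\hat v_0(k)$ with the asserted profile for $|k|\le k_0$. The
frequencies $|k|>k_0$ of the profile are exponentially small. Note that
$\|\hat v_0(k)\|_{L^2_a}$ is bounded in $k$.

Let $c<1$, and write $\lambda(k)=\lambda_R+i\lambda_I$. Then
\[e^{t\mL(k)}\Pi(k)=e^{t\lambda_R}\left\{\cos(t\lambda_I)\,\Pi(k)
+\frac{\sin t\lambda_I}{\lambda_I}(\mL(k)-\lambda_R)\Pi(k)\right\}\,.\]
We have $\lambda_R=-\lambda_2k^2+O(k^4)$, $\lambda_I=\lambda_1k+O(k^3)$ and
$(\mL(k)-\lambda_R)\Pi(k)=\mL(0)\Pi(0)+O(k^2)$. Hence
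\[\left\|e^{t\mL(k)}\Pi(k)
-e^{-\lambda_2k^2t}\,\frac{\sin\lambda_1kt}{\lambda_1k}\,\mL(0)\Pi(0)\right\|
\le C(1+tk^2)e^{-\lambda_2k^2t/2}\,.\]
The right side is $O(t^{-1/4})$ in $L^2(dk)$. The scalar factor on the left is
the symbol of convolution with $\mathcal H_t*\mathcal W_t$. The first assertion
now follows from \eqref{eq:N}.

If $c=1$, then
$\|e^{t\mL(k)}\Pi(k)-e^{-2k^2t}\Pi(0)\|\le C(k^2+tk^4)e^{-k^2t}$, which is
$O(t^{-5/4})$ in $L^2(dk)$. The second assertion follows from \eqref{eq:Pi}.
\end{proof}

\appendix
\section{Inequalities for the wave profile}
\begin{lemma}
Let $\sigma>1$. For $x\ge0$,
\begin{gather}
e^{-2x}\le Q\le1\,,\qquad\mu\le2\,,\qquad\mu'\le\min\{2,4q\}\,,\qquad
\int_0^\infty Q^2\ge\frac23\,,\label{eq:A1}\\
\frac32\int_0^\infty\mu'h^2\le1\,,\label{eq:A2}\\
\Gamma_0\left(\frac{e^{2x}-1}2\right)\le6\k b\,,\label{eq:A3}\\
\frac mQ\le\frac{\sqrt\sigma}2(1+e^{-2x})\,,\qquad
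\int_0^\infty e^{-2x}\Bigl(\frac mQ\Bigr)^2\le\frac{7\sigma}{24}\,.\label{eq:A4}
\end{gather}
\end{lemma}
\begin{proof}
We have $Q^{-1}=1+2(1+\sigma)^{-1}\sinh^2x$, so $\sech^2x\le Q\le1$. Also,
\[\mu=\frac{2\sinh2x}E\,,\qquad
\mu'=\frac{4(1+\sigma\cosh2x)}{E^2}=4q-\frac{4(\sigma^2-1)}{E^2}\,.\]
The bound $\mu'\le2$ is equivalent to $\cosh^22x+\sigma^2\ge2$. This proves
\eqref{eq:A1}.

Since $1-\mu/2=(\sigma+e^{-2x})/E\ge h$, the left side of \eqref{eq:A2} is at
most $\frac32\int_0^2(1-\mu/2)^2\,d\mu=1$.

Using $3\mu'-4q\le8q$ and $2E\ge e^{2x}+\sigma$, we see that the left side of
\eqref{eq:A3} satisfies
\begin{align*}
e^{2x}(2-\mu)+\tfrac12(e^{2x}-1)(3\mu'-4q)
&\le\frac{2\sigma e^{2x}+2+4\sigma(e^{2x}-1)}E\\
&\le\frac{6\sigma e^{2x}}E\le\frac{12\sigma e^{2x}}{e^{2x}+\sigma}=6\k b\,.
\end{align*}

Finally, let $t=e^{-2x}$, $s=\sqrt\sigma$ and $u=s(1+t)/2$. Then
\[\mu u-u'-1=\frac{(s-1)\{(1-st)^2+(s+1)^2t^2\}}{1+2\sigma t+t^2}\ge0\,.\]
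Hence $-(Qu)'\ge Q$, and integration gives $m\le Qu$. The second inequality in
\eqref{eq:A4} follows from
$\int_0^\infty e^{-2x}u^2\,dx=\frac\sigma8\int_0^1(1+t)^2\,dt=7\sigma/24$.
\end{proof}

\end{document}
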